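\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Quasineutral limit of the Navier--Stokes--Poisson system]
{A short proof of the quasineutral limit for the heat-conducting
Navier--Stokes--Poisson system with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quasineutral limit of the compressible
Navier--Stokes--Poisson system with heat conduction and ill-prepared data,
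under the hypotheses of Ju, Li and Li. When the density and the electric field
are taken as independent unknowns, the system becomes a periodic rotation plus a
nonlinearity that does not contain the Debye length $\la$. One averaging step
and one unweighted energy inequality then give existence, uniform bounds and
the rate $\la$ in $H^s$. Two assertions of the original theorem are false as
stated, and we correct them. The limit temperature is heated by the damped
plasma oscillations, and the optimal rate for the electric field in $H^{s+1}$
is $\la^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting electron gas in a fixed ion background is governed
by the Navier--Stokes--Poisson system
\begin{align}
&\partial_t\rho_\la+\dv(\rho_\la u_\la)=0,\label{n1}\\
&\rho_\la(\partial_tu_\la+u_\la\cdot\nabla u_\la)+\nabla(\rho_\la\theta_\la)
 +\la^{-1}\rho_\la\nabla\phi_\la=Au_\la,\label{n2}\\
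&\rho_\la(\partial_t\theta_\la+u_\la\cdot\nabla\theta_\la)
 +\rho_\la\theta_\la\dv u_\la=\kappa\Delta\theta_\la+\Psi(u_\la),\label{n3}\\
&-\la\Delta\phi_\la=\rho_\la-1.\label{n4}
\end{align}
We work on $\T^N=(\mathbb R/2\pi\mathbb Z)^N$, $N=2,3$, with initial data
$(\rho_{0\la},u_{0\la},\theta_{0\la})$. The unknowns are the density
$\rho_\la$, the velocity $u_\la$, the temperature $\theta_\la$ and the rescaled
potential $\phi_\la$, which has mean zero. The parameter $\la>0$ is the Debye
length, and
\[
Au=\mu\Delta u+(\mu+\nu)\nabla\dv u,\qquad
\Psi(u)=\nu(\dv u)^2+\frac\mu2\sum_{i,j}(\partial_iu_j+\partial_ju_i)^2 .
\]
The coefficients are fixed, with $\mu>0$, $2\mu+N\nu>0$ and $\kappa>0$. In
particular $\Psi\ge0$ and $\mu+\nu>0$.

As $\la\to0$, equation \eqref{n4} suggests that $\rho_\la\to1$ and that the
divergence-free part of the velocity tends to a solution of
\begin{equation}\label{NS}
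\partial_tv+v\cdot\nabla v+\nabla\Pi=\mu\Delta v,\qquad \dv v=0,\qquad v(0)=v_0 .
\end{equation}

For the isentropic system, Wang \cite{Wa} treated well-prepared smooth
solutions. Weak solutions were studied, in various regimes, by Wang and Jiang
\cite{WJ}, Donatelli and Marcati \cite{DM}, and Ju, Li and Wang \cite{JLW}.
For the system with heat conduction, Ju, Li and Li \cite[Theorem 1.2]{JLL}
stated convergence of smooth solutions with ill-prepared data, with a rate.
Their argument uses an explicit expansion, a $\la$-dependent symmetrizer for
the remainder, estimates of time derivatives and an iteration scheme. Later
work includes that of Li, Ju and Xu \cite{LJX} on weak solutions, and that of
Chen, Donatelli and Marcati \cite{CDM} on the related zero-electron-mass limit.

Our purpose is to give a simple proof of the theorem of \cite{JLL}. It cannot
be proved verbatim, because two of its conclusions are false. We keep its
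hypotheses and its other conclusions, correct these two, and show that both
corrections are necessary.

We first describe the oscillations, as in \cite{JLL}. Let
$\cQ=\nabla\Delta^{-1}\dv$ and $\cP=I-\cQ$. Given $\cQ u_0$ and $\nabla\phi_0$,
let $\nabla q$ and $\nabla p$ be the solutions of the linear equation
\begin{equation}\label{osc}
\partial_tg+\tfrac12\cQ(v\cdot\nabla g+g\cdot\nabla v+v\dv g)=(\mu+\nu/2)\Delta g
\end{equation}
with initial values $\cQ u_0$ and $\nabla\phi_0$, respectively. With
$\tau=t/\la$, put
\begin{equation}\label{uosc}
u_\osc=\nabla q\cos\tau-\nabla p\sin\tau,\qquad
\nabla\phi_\osc=\nabla p\cos\tau+\nabla q\sin\tau .
\end{equation}
The limit temperature $\Theta$ is the solution of
\begin{equation}\label{Theta}
\partial_t\Theta+v\cdot\nabla\Theta=\kappa\Delta\Theta+\Psi(v)
+\tfrac12\big(\Psi(\nabla q)+\Psi(\nabla p)\big),\qquad\Theta(0)=\theta_0 .
\end{equation}
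The last term is the mean rate at which viscosity turns the oscillations into
heat. We write $\theta^*$ for the solution of \eqref{Theta} with this term
omitted. This is the limit claimed in \cite{JLL}.

Let $\|\cdot\|_\sigma$ be the norm of $H^\sigma(\T^N)$. We call a function of
time \emph{of class $H^\sigma$} if it is bounded in $H^\sigma$ and continuous
in $H^{\sigma'}$ for every $\sigma'<\sigma$. Solutions are always required to
have positive density. For $\sigma>N/2+2$, solutions of class $H^\sigma$ are
classical by Sobolev embedding.

\begin{thm}\label{main}
Let $s>N/2+2$ and $T>0$. Let $v\in C([0,T];H^{s+3})$ solve \eqref{NS}, and let
$\theta_0,\cQ u_0,\nabla\phi_0\in H^{s+3}$ with $\inf\theta_0>0$. Suppose that
$\rho_{0\la}=1-\la\Delta\phi_{0\la}$ and
\begin{equation}\label{data}
\begin{gathered}
\|u_{0\la}-v_0-\cQ u_0\|_s+\|\theta_{0\la}-\theta_0\|_s\le\tilde C\la,\\
\|\rho_{0\la}-1+\la\Delta\phi_0\|_s\le\tilde C\la^2 .
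\end{gathered}
\end{equation}
Then there are $\delta_T,C>0$ such that, for $0<\la\le\delta_T$, the initial
value problem for \eqref{n1}--\eqref{n4} has a unique solution of class $H^s$
on $[0,T]$. Its temperature is positive, and for all $t\in[0,T]$,
\begin{align}
\|(\rho_\la,u_\la,\theta_\la)\|_s+\|\nabla\phi_\la\|_{s+1}&\le C,\label{bound}\\
\|(\rho_\la-1,\ u_\la-v-u_\osc,\ \theta_\la-\Theta,\
\nabla\phi_\la-\nabla\phi_\osc)\|_s&\le C\la,\label{rate}\\
\|\nabla\phi_\la-\nabla\phi_\osc\|_{s+1}&\le C\la^{1/2}.\label{top}
\end{align}
\end{thm}

In \cite{JLL}, $\theta^*$ appears in place of $\Theta$ in \eqref{rate}, and
$\la$ appears in place of $\la^{1/2}$ in \eqref{top}. Our second result rules
out both assertions.

\begin{thm}\label{sharp}
In the setting of Theorem \ref{main} the following hold.

{\rm(i)} If $(\cQ u_0,\nabla\phi_0)=0$, then $\Theta=\theta^*$. Otherwise, for
every $t\in(0,T]$,
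\[
\lim_{\la\to0}\int_{\T^N}(\theta_\la-\theta^*)(t)\,dx
=(\mu+\nu/2)\int_0^t\big(\|\Delta q\|_0^2+\|\Delta p\|_0^2\big)\,dt'>0 .
\]

{\rm(ii)} There are smooth data satisfying the hypotheses, and $c>0$, such that
$\sup_{[0,T]}\|\nabla\phi_\la-\nabla\phi_\osc\|_{s+1}\ge c\la^{1/2}$ for all
small $\la$.
\end{thm}

\begin{rem}
The regularity $\cQ u_0,\nabla\phi_0\in H^{s+3}$ is implicit in \cite{JLL},
where it is needed for Proposition 2.1. If the hypotheses hold with $s+1$ in
place of $s$, then \eqref{rate} gives the rate $\la$ for the field in $H^{s+1}$.
Our constants depend on $\mu,\nu,\kappa$. We do not treat the
vanishing-dissipation limit, which is the subject of a separate theorem in
\cite{JLL}.
\end{rem}

\begin{rem}
The failure of $\theta^*$ can also be seen from the conservation of
$\int(\frac12\rho_\la|u_\la|^2+\rho_\la\theta_\la+\frac12|\nabla\phi_\la|^2)\,dx$.
Take $v_0=0$, $\theta_0=1$, $\phi_0=0$ and $u_0=(\sin x_1,0,\dots,0)$. Then
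$\theta^*=1$, $\nabla p=0$ and $\nabla q=e^{-(\mu+\nu/2)t}u_0$. If
\eqref{rate} held with $\theta^*$, the conserved energy would tend to
$\int(1+\frac12|\nabla q|^2)\,dx$, which is strictly decreasing in $t$.

In \cite{JLL}, the temperature corrector is a primitive in $\tau$ of a function
with nonzero mean, so it is unbounded. The energy inequality there controls the
remainder of the field in $H^s$ only.
\end{rem}

The simplification comes from the choice of unknowns. We evolve \emph{both}
$\rho_\la$ and $\nabla\phi_\la$, and recover the Poisson equation afterwards as
a propagated constraint. The singular term is then a bounded skew operator,
which drops out of every $H^\sigma$ estimate, and the other terms do not
contain $\la$. So we need no symmetrizer, no explicit remainder equations and
no uniform bounds on time derivatives. The proof has three steps: average over
one period, prove a one-sided Lipschitz inequality, and apply Gronwall's lemma.
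The top-order rate \eqref{top} follows by applying the same stability result
twice more.

The individual tools are known. Filtering by the fast group and adding a
corrector is the method of Schochet \cite{Sc}. Plasma oscillations were filtered
by Grenier \cite{Gr} and Masmoudi \cite{Ma}, and the evolution equation for
$\nabla\phi_\la$ appears in \cite{JLL}. Evolving the field by Amp\`ere's law,
with Gauss's law as a constraint, is customary for Maxwell's equations. Viewing
the viscous system as transport equations coupled to heat equations is standard;
see Danchin \cite{Da}. The comparison with a regularized solution in the proof
of \eqref{top} follows Bona and Smith \cite{BS}.

Apart from the elementary theory of ordinary differential equations, compactness
and the maximum principle, we use only the following facts.

\begin{prop}\label{calc}
{\rm(1)} If $\sigma>N/2$, then $H^\sigma$ is an algebra embedded in $C(\T^N)$.
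The map $\rho\mapsto1/\rho$ is Lipschitz into $H^\sigma$ on bounded subsets of
$\{\rho\in H^\sigma:\rho\ge1/2\}$.

{\rm(2)} If $\sigma>N/2+1$, $u\in H^\sigma$ and $f\in H^{\sigma+1}$, then
\begin{equation}\label{transport}
|\langle u\cdot\nabla f,f\rangle_\sigma|\le C\|u\|_\sigma\|f\|_\sigma^2 .
\end{equation}

{\rm(3)} Let $d>0$, and let $K(t):H^\sigma\to H^{\sigma-1}$ be bounded linear
operators depending continuously on $t\in[0,T]$. For
$f\in L^2(0,T;H^{\sigma-1})$ and $z(0)\in H^\sigma$, the equation
$\partial_tz-d\Delta z+K(t)z=f$ has a unique solution
$z\in C([0,T];H^\sigma)\cap L^2(0,T;H^{\sigma+1})$, and
$\partial_tz\in L^2(0,T;H^{\sigma-1})$.
\end{prop}

See \cite[Chapter 2]{BCD} for (1) and \cite[Chapter 3]{LM} for (3). Part (2)
follows from an integration by parts and the commutator bound
$\|[\Lambda^\sigma,u]g\|_0\le C\|u\|_\sigma\|g\|_{\sigma-1}$; compare \cite{KP}.
On the torus this bound is Young's convolution inequality combined with
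$|\langle k\rangle^\sigma-\langle l\rangle^\sigma|\le
C\langle k-l\rangle(\langle k-l\rangle^{\sigma-1}+\langle l\rangle^{\sigma-1})$.

\smallskip
\emph{Notation.} We write $\langle k\rangle=(1+|k|^2)^{1/2}$,
$\Lambda=(1-\Delta)^{1/2}$ and
$\langle f,g\rangle_\sigma=\int\Lambda^\sigma f\cdot\Lambda^\sigma g\,dx$. The
last expression also denotes the pairing of $H^{\sigma-1}$ with $H^{\sigma+1}$.
Constants $C$ do not depend on $\la$. For $K\ge1$, $S_K$ is the projection onto
the Fourier modes with $\langle k\rangle\le K$. Thus, for $j\ge0$,
\begin{equation}\label{cut}
\|S_Kf\|_{\sigma+j}\le K^j\|f\|_\sigma,\qquad
\|(I-S_K)f\|_\sigma\le K^{-j}\|f\|_{\sigma+j}.
\end{equation}
Gradient fields satisfy
\begin{equation}\label{ell}
\|e\|_{\sigma+1}\le C\|\dv e\|_\sigma\qquad(e=\cQ e).
\end{equation}

Section 2 reformulates the system and builds an approximate solution. Section 3
solves the equation for the remainder. The two theorems are proved in Section 4.

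\section{Construction of approximate solutions}

We drop the subscript $\la$ from the unknowns and set $E=\nabla\phi$. By
\eqref{n1} and \eqref{n4},
\[
\la\partial_tE=\cQ(\rho u)=\cQ u-\la\cQ(u\dv E).
\]
Hence $W=(\rho,E,u,\theta)$ solves
\begin{equation}\label{ext}
\partial_tW=\la^{-1}JW+F(W),
\end{equation}
where
\[
JW=\begin{pmatrix}0\\ \cQ u\\ -E\\ 0\end{pmatrix},\qquad
F(W)=\begin{pmatrix}
-\dv(\rho u)\\
-\cQ(u\dv E)\\
-u\cdot\nabla u+\rho^{-1}\big(Au-\nabla(\rho\theta)\big)\\
-u\cdot\nabla\theta-\theta\dv u+\rho^{-1}\big(\kappa\Delta\theta+\Psi(u)\big)
\end{pmatrix}.
\]
From now on the second component of every such vector is a gradient field, but
it is not assumed to be related to the first.

Conversely, let $W$ be a solution of \eqref{ext} of class $H^s$. The $C^1$
function $\chi=\rho-1+\la\dv E$ satisfies $\partial_t\chi+\dv(\chi u)=0$.
Therefore the constraint
\begin{equation}\label{gauss}
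\rho-1=-\la\dv E
\end{equation}
holds at all times if it holds initially, and $W$ then solves
\eqref{n1}--\eqref{n4}. So it suffices to study \eqref{ext}.

The operator $J$ is bounded and skew-adjoint on every $H^\sigma$, and it
commutes with $S_K$. It generates the $2\pi$-periodic group of isometries
\begin{equation}\label{group}
e^{\tau J}W=(\rho,\ E\cos\tau+\cQ u\sin\tau,\
\cP u+\cQ u\cos\tau-E\sin\tau,\ \theta).
\end{equation}
By Proposition \ref{calc}(1), for $\sigma>N/2$,
\begin{equation}\label{lip}
F:H^{\sigma+2}\to H^\sigma\ \text{ is Lipschitz on bounded sets where }\rho\ge1/2 .
\end{equation}

Define
\[
V=(1,\nabla p,v+\nabla q,\Theta),\qquad
\overline W=e^{tJ/\la}V=(1,\nabla\phi_\osc,v+u_\osc,\Theta).
\]
Apply Proposition \ref{calc}(3) with $\sigma=s+3$, first to
$\partial_tv-\mu\Delta v=-\cP(v\cdot\nabla v)$, then to \eqref{osc}, and then to
\eqref{Theta}. The solutions of \eqref{osc} are gradients, because $\cP g$
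solves a heat equation with zero data. We obtain
\begin{equation}\label{reg}
V\in C([0,T];H^{s+3}),\qquad
m(t):=1+\|V\|_{s+4}+\|\partial_tV\|_{s+2}\in L^2(0,T).
\end{equation}

\begin{lem}\label{avg}
The profile $V$ solves the averaged equation
\[
\partial_tV=\frac1{2\pi}\int_0^{2\pi}e^{-\tau J}F(e^{\tau J}V)\,d\tau .
\]
\end{lem}

\begin{proof}
Regard $\tau$ in \eqref{uosc} as an independent variable, and write
$F(e^{\tau J}V)=(f_\rho,f_E,f_u,f_\theta)$. By \eqref{group}, the integrand is
\[
(f_\rho,\ f_E\cos\tau-\cQ f_u\sin\tau,\
\cP f_u+\cQ f_u\cos\tau+f_E\sin\tau,\ f_\theta).
\]
The field $u_\osc$ has mean zero in $\tau$, and
$u_\osc\cdot\nabla u_\osc$ is a gradient. So $f_\rho$ has mean zero, and
$\cP f_u$ has mean $\mu\Delta v-\cP(v\cdot\nabla v)=\partial_tv$. Since $\Psi$ is
quadratic, $\Psi(v+u_\osc)$ has mean
$\Psi(v)+\frac12(\Psi(\nabla q)+\Psi(\nabla p))$. Thus $f_\theta$ has mean
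$\partial_t\Theta$.

In $\cQ f_u$ and $f_E$, the terms of degree $0$ or $2$ in $(\cos\tau,\sin\tau)$
have mean zero after multiplication by $\cos\tau$ or $\sin\tau$. The terms of
degree $1$ are $K_1u_\osc$ and $K_2\nabla\phi_\osc$, respectively, where
\[
K_1g=(2\mu+\nu)\Delta g-\cQ(v\cdot\nabla g+g\cdot\nabla v),\qquad
K_2g=-\cQ(v\dv g).
\]
Hence $f_E\cos\tau-\cQ f_u\sin\tau$ has mean $\frac12(K_1+K_2)\nabla p$, and
$\cQ f_u\cos\tau+f_E\sin\tau$ has mean $\frac12(K_1+K_2)\nabla q$. By \eqref{osc}
these are $\partial_t\nabla p$ and $\partial_t\nabla q$.
\end{proof}

The \emph{residual} of a function $W_a=(\rho_a,E_a,u_a,\theta_a)$ is
\[
R=\partial_tW_a-\la^{-1}JW_a-F(W_a).
\]

\begin{prop}\label{app}
Let $S=S_{\la^{-1/2}}$. For small $\la$ there is $W_a\in C([0,T];H^{s+3})$,
with $\rho_a=1-\la S\Delta\phi_\osc$, such that on $[0,T]$
\begin{gather}
\|W_a\|_{s+3}\le C,\qquad\|W_a-\overline W\|_{s+1}\le C\la,\label{app1}\\
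\|R\|_{L^2(0,T;H^{s+j})}\le C\la^{1-j/2}\qquad(j=0,1).\label{app2}
\end{gather}
\end{prop}

\begin{proof}
For $\rho=1$, $F$ is a linear second-order operator plus a quadratic expression
in $W$ and $\nabla W$, up to the projection $\cQ$. By this and Lemma \ref{avg},
\[
\Gamma(\tau,t):=e^{-\tau J}F(e^{\tau J}V)-\partial_tV
=\sum_{1\le|n|\le3}\Gamma_n(t)e^{in\tau},
\]
where each $\Gamma_n$ is an expression of the same type in $V$. Let
$V_1=\sum_n\Gamma_ne^{in\tau}/(in)$, so that $\partial_\tau V_1=\Gamma$. By
\eqref{reg}, uniformly in $\tau$,
\begin{equation}\label{V1}
\|V_1\|_{s+1}\le C,\qquad
\|\Gamma\|_{s+2}+\|V_1\|_{s+2}+\|\partial_tV_1\|_s\le Cm(t).
\end{equation}
Here $\partial_t$ is taken at fixed $\tau$. Set
\[
W_a=e^{\tau J}(V+\la SV_1)\big|_{\tau=t/\la}.
\]
The first component of $\Gamma$ is
$-\dv u_\osc=-\partial_\tau\Delta\phi_\osc$, which gives the formula for
$\rho_a$. The bounds \eqref{app1} follow from \eqref{cut} and \eqref{V1}.
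Differentiating $W_a$, we find
\[
R=F(\overline W)-F(W_a)-e^{\tau J}(I-S)\Gamma+\la e^{\tau J}S\partial_tV_1 .
\]
By \eqref{lip}, \eqref{cut} and \eqref{V1}, for $j=0,1$,
\begin{align*}
\|R\|_{s+j}&\le C\la\|SV_1\|_{s+2+j}+\|(I-S)\Gamma\|_{s+j}
+\la\|S\partial_tV_1\|_{s+j}\\
&\le C\la^{1-j/2}m(t).\qedhere
\end{align*}
\end{proof}

\section{Existence of a solution to the remainder system}

In this section $W_a$ is an arbitrary approximate solution with residual $R$.
Write $W=W_a+Z$ with $Z=(r,e,w,\vartheta)$. Then \eqref{ext} becomes
\begin{equation}\label{rem}
\partial_tZ=\la^{-1}JZ+\cN(Z)-R,\qquad\cN(Z)=F(W_a+Z)-F(W_a).
\end{equation}

\begin{thm}\label{stab}
There is $\delta>0$ with the following property. Let $\sigma\in\{s,s+1\}$,
$M>0$ and $I=[t_0,T]\subset[0,T]$. Let $W_a$ be of class $H^{\sigma+1}$ on $I$,
with $\|W_a\|_{\sigma+1}\le M$ and $\|\rho_a-1\|_\sigma\le\delta/2$. For
$W^0\in H^\sigma$ put
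\[
\varepsilon=\|W^0-W_a(t_0)\|_\sigma+\|R\|_{L^2(I;H^\sigma)} .
\]
If $\varepsilon\le\varepsilon_0$, then \eqref{ext} has a unique solution of
class $H^\sigma$ on $I$ with $W(t_0)=W^0$, and
\begin{gather}
\sup_I\|Z\|_\sigma+\|(w,\vartheta)\|_{L^2(I;H^{\sigma+1})}\le C\varepsilon,
\label{st1}\\
\|r(t)\|_\sigma\le\|r(t_0)\|_\sigma+C\varepsilon(t-t_0)^{1/2}\qquad(t\in I).
\label{st2}
\end{gather}
The constants $\varepsilon_0,C>0$ depend only on $M,T,s,N,\mu,\nu,\kappa$.
\end{thm}

The theorem rests on the following lemma, in which neither $t$ nor $\la$
appears. Let $\gamma=\min\{\mu,\kappa\}$, and let $\cN_\rho$ be the first
component of $\cN(Z)$.

\begin{lem}\label{key}
Let $\sigma>N/2+1$. There is $\delta\in(0,1]$, independent of $M$, with the
following property. Suppose that $W_a,Z\in H^{\sigma+1}$ satisfy
\[
\|W_a\|_{\sigma+1}\le M,\qquad\|\rho_a-1\|_\sigma\le\delta,\qquad
\|Z\|_\sigma\le\delta,
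\]
and put $D=\|(w,\vartheta)\|_{\sigma+1}$. Then, with $C$ depending on $M$,
\begin{align}
\langle\cN(Z),Z\rangle_\sigma&\le-\tfrac\gamma2D^2+C\|Z\|_\sigma^2,\label{k1}\\
\langle\cN_\rho,r\rangle_\sigma&\le C(\|Z\|_\sigma+D)\|r\|_\sigma,\label{k2}\\
\|\cN(Z)\|_{\sigma-1}&\le C(\|Z\|_\sigma+D).\label{k3}
\end{align}
\end{lem}

\begin{proof}
Take $\delta$ so small that $\rho_a$ and $\rho=\rho_a+r$ are at least $1/2$.
Split $W$ into $h=(\rho,E)$ and $y=(u,\theta)$, and write $\hat h=(r,e)$ and
$\hat y=(w,\vartheta)$.

\emph{The transport part.} Since $\dv\dv(u\otimes E-E\otimes u)=0$, we have
\[
\cQ(u\dv E)=\cQ(u\cdot\nabla E+E\dv u-E\cdot\nabla u).
\]
So the first two components of $F$ are $-(u\cdot\nabla h+B(h,\nabla u))$, with
$\cQ$ applied to the second one. Here $B$ is bilinear with constant
coefficients. In the same way, the first two components of $\cN(Z)$ are
$-(u\cdot\nabla\hat h+f)$, where
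\[
f=w\cdot\nabla h_a+B(\hat h,\nabla u)+B(h_a,\nabla w).
\]
We have $\|u\|_\sigma\le M+1$, $\|\nabla u\|_\sigma\le M+D$ and
$\|Z\|_\sigma\le1$. Hence $\|f\|_\sigma\le C(\|Z\|_\sigma+D)$. The projection
$\cQ$ disappears when we pair with the gradient $e$. So \eqref{transport} gives
\eqref{k2}, and also the same inequality for the second component, with $e$ in
place of $r$.

\emph{The parabolic part.} The last two components of $F$ are
$\rho^{-1}\cA y+G(W)$, where $\cA y=(Au,\kappa\Delta\theta)$ and $G$ is a
polynomial in $\rho^{-1}$, $W$ and $\nabla W$. Those of $\cN(Z)$ are therefore
\[
\cA\hat y+(\rho^{-1}-1)\cA\hat y+g,\qquad
g=(\rho^{-1}-\rho_a^{-1})\cA y_a+G(W)-G(W_a).
\]
Proposition \ref{calc}(1), applied in $H^{\sigma-1}$, gives
\[
\|g\|_{\sigma-1}\le C\|Z\|_\sigma,\qquad
\|(\rho^{-1}-1)\cA\hat y\|_{\sigma-1}\le C_0\delta D,
\]
with $C_0$ independent of $M$ and $\delta$. Since $\mu+\nu>0$,
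\[
\langle\cA\hat y,\hat y\rangle_\sigma\le-\gamma\|\nabla\hat y\|_\sigma^2
=-\gamma D^2+\gamma\|\hat y\|_\sigma^2 .
\]

Adding the two parts, we get
\[
\langle\cN(Z),Z\rangle_\sigma\le-(\gamma-C_0\delta)D^2
+C\|Z\|_\sigma D+C\|Z\|_\sigma^2 .
\]
If $C_0\delta\le\gamma/4$, Young's inequality gives \eqref{k1}. The same two
decompositions give \eqref{k3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\delta$ be the smallest of the constants of Lemma \ref{key} for the indices
$s-1$, $s$ and $s+1$. For $n\ge1$, solve the finite-dimensional system
\[
\partial_tZ_n=\la^{-1}JZ_n+S_n(\cN(Z_n)-R),\qquad
Z_n(t_0)=S_n(W^0-W_a(t_0))
\]
in the range of $S_n$. Pair it with $Z_n$ in $H^\sigma$. The term containing
$\la^{-1}$ vanishes, so as long as $\|Z_n\|_\sigma<\delta$, \eqref{k1} gives
\[
\frac d{dt}\|Z_n\|_\sigma^2+\gamma D_n^2\le C\|Z_n\|_\sigma^2+\|R\|_\sigma^2 .
\]
Gronwall's lemma yields \eqref{st1} for $Z_n$. Choose $\varepsilon_0$ so that
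the right side of \eqref{st1} is at most $\delta/2$. Then $Z_n$ exists on all of
$I$. The first component of $JZ_n$ is zero, so \eqref{k2} gives
\[
\|r_n(t)\|_\sigma\le\|r_n(t_0)\|_\sigma
+C\int_{t_0}^t(\|Z_n\|_\sigma+D_n+\|R\|_\sigma)\,dt' .
\]
The Cauchy--Schwarz inequality now yields \eqref{st2} for $r_n$.

For fixed $\la$, \eqref{k3} bounds $\partial_tZ_n$ in $L^2(I;H^{\sigma-1})$. By
the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in
$C(I;H^{\sigma'})$ for every $\sigma'<\sigma$. Taking $\sigma'>N/2+2$ and using
\eqref{lip}, we see that the limit solves \eqref{rem}. The bounds \eqref{st1}
and \eqref{st2} pass to the limit by weak lower semicontinuity.

Finally, let $W'$ be another solution of class $H^\sigma$ with the same data,
and let $Z'=W'-W$. Apply Lemma \ref{key} with index $\sigma-1>N/2+1$ and with
$W$ in the role of $W_a$. This is allowed because $\|\rho-1\|_\sigma\le\delta$.
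As long as $\|Z'\|_{\sigma-1}\le\delta$, we have $Z'\in L^\infty H^\sigma$ and
$\partial_tZ'\in L^\infty H^{\sigma-2}$, and therefore
\[
\frac d{dt}\|Z'\|_{\sigma-1}^2=2\langle\partial_tZ',Z'\rangle_{\sigma-1}
\le C\|Z'\|_{\sigma-1}^2 .
\]
Since $Z'(t_0)=0$ and $Z'$ is continuous in $H^{\sigma-1}$, we get $Z'=0$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W_a$ be given by Proposition \ref{app}, and let $\la<\min\{1,T\}$ be small.

\emph{Step 1: existence and the estimates \eqref{bound} and \eqref{rate}.}
Put $W^0=(\rho_{0\la},\nabla\phi_{0\la},u_{0\la},\theta_{0\la})$. By
\eqref{data} and \eqref{ell},
\[
\|\nabla\phi_{0\la}-\nabla\phi_0\|_{s+1}\le C\la,\qquad
\|W^0-\overline W(0)\|_s\le C\la .
\]
So Theorem \ref{stab} applies with $\sigma=s$, $t_0=0$ and
$\varepsilon\le C\la$. It gives a unique solution $W$ on $[0,T]$, and by
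\eqref{app1},
\begin{equation}\label{err}
\sup_{[0,T]}\|W-\overline W\|_s
+\|(u-v-u_\osc,\theta-\Theta)\|_{L^2(0,T;H^{s+1})}\le C\la .
\end{equation}
The data satisfy \eqref{gauss}, so $W$ solves \eqref{n1}--\eqref{n4}, and
\eqref{err} contains \eqref{rate}. By \eqref{gauss} and \eqref{ell},
$\|E\|_{s+1}\le C\la^{-1}\|\rho-1\|_s\le C$, which completes \eqref{bound}.
Since $\Psi\ge0$, the maximum principle gives $\Theta\ge\inf\theta_0$. Hence
$\theta>0$ for small $\la$.

\emph{Step 2: the estimate \eqref{top} for $t\le\la$.}
With $r=\rho-\rho_a$, \eqref{gauss} reads
\[
\la\dv(E-\nabla\phi_\osc)=-r-\la(I-S)\Delta\phi_\osc .
\]
The last term is $O(\la^2)$ in $H^s$ by \eqref{cut} and \eqref{reg}. At $t=0$
this identity gives $\|r(0)\|_s\le C\la^2$. Then \eqref{st2} gives
$\|r(t)\|_s\le C\la^{3/2}$ for $t\le\la$. The same identity and \eqref{ell} now
prove \eqref{top} on $[0,\la]$.

\emph{Step 3: the estimate \eqref{top} for $t\ge\la$.}
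Let $Y=(E,u,\theta)$ and $\overline Y=(\nabla\phi_\osc,v+u_\osc,\Theta)$. By
Step 2 and the $L^2$ bound in \eqref{err}, there is $t_0\in[0,\la]$ with
\[
\|(Y-\overline Y)(t_0)\|_{s+1}\le C\la^{1/2}.
\]
Let $S'=S_{1/\la}$. Since $\|\overline Y\|_{s+2}\le C$, \eqref{cut} gives
\[
\|(I-S')Y(t_0)\|_{s+1}\le C\la^{1/2},\qquad
\|S'Y(t_0)\|_{s+2}\le C\la^{-1/2}.
\]
Using \eqref{gauss} for the density and \eqref{cut} once more, we deduce
\begin{equation}\label{two}
\|S'W(t_0)-\overline W(t_0)\|_{s+1}\le C\la^{1/2},\qquad
\|W(t_0)-S'W(t_0)\|_s\le C\la^{3/2}.
\end{equation}

Apply Theorem \ref{stab} with $\sigma=s+1$ and initial value $S'W(t_0)$. By
\eqref{app1}, \eqref{app2} and \eqref{two}, $\varepsilon\le C\la^{1/2}$. We
obtain a solution $\widetilde W$ of \eqref{ext} on $[t_0,T]$ with
\begin{equation}\label{tilde}
\|\widetilde W-\overline W\|_{s+1}\le C\la^{1/2}.
\end{equation}
It satisfies \eqref{gauss}, because its initial value does.

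Now apply Theorem \ref{stab} with $\sigma=s$, initial value $W(t_0)$, and
$\widetilde W$ as the approximate solution. Then $R=0$, and
$\varepsilon\le C\la^{3/2}$ by \eqref{two}. By uniqueness the resulting solution
is $W$, so $\|W-\widetilde W\|_s\le C\la^{3/2}$ on $[t_0,T]$. Both $W$ and
$\widetilde W$ satisfy \eqref{gauss}, and so
\[
\|E-\widetilde E\|_{s+1}\le C\la^{-1}\|\rho-\tilde\rho\|_s\le C\la^{1/2}.
\]
Together with \eqref{tilde}, this proves \eqref{top} on $[t_0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) The difference $d=\Theta-\theta^*$ solves
\[
\partial_td+v\cdot\nabla d-\kappa\Delta d
=\tfrac12\big(\Psi(\nabla q)+\Psi(\nabla p)\big),\qquad d(0)=0 .
\]
If $(\cQ u_0,\nabla\phi_0)=0$, then $\nabla q=\nabla p=0$ and $d=0$. In general,
integration by parts gives $\int\Psi(\nabla q)\,dx=(2\mu+\nu)\|\Delta q\|_0^2$,
and likewise for $p$. Integrating the equation for $d$ and using \eqref{rate},
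we obtain the stated limit. If $(\cQ u_0,\nabla\phi_0)\ne0$, the integrand in
that limit is continuous and is positive at $t'=0$.

(ii) Take $v_0=\cQ u_0=\nabla\phi_0=0$ and $\theta_0=1$. Then
$\overline W=(1,0,0,1)$ and $F(\overline W)=0$. Let
\[
k=\lceil\la^{-1/2}\rceil,\qquad\psi=k^{-s}(\cos kx_1,0,\dots,0).
\]
Then $\psi=\cQ\psi$, $\|\psi\|_{s+j}\le Ck^j$ for $|j|\le2$, and
$\|\psi\|_s^2\ge c_0:=(2\pi)^N/2$. The data
$(\rho_{0\la},u_{0\la},\theta_{0\la})=(1,\la\psi,1)$ satisfy \eqref{data}. By
\eqref{rate} and \eqref{lip},
\[
\|(E,u)\|_s+\|F(W)\|_{s-2}\le C\la,\qquad\|u\dv E\|_{s-1}\le C\la^2 .
\]
Put $\alpha=\la^{-1}\langle u,\psi\rangle_s$ and
$\beta=\la^{-1}\langle E,\psi\rangle_s$. Then $\alpha(0)\ge c_0$, $\beta(0)=0$
and $|\beta|\le C$. Pairing \eqref{ext} with $\psi$, we get
\[
|\alpha'|\le\la^{-1}|\beta|+Ck^2\le C_1\la^{-1},\qquad
|\beta'-\la^{-1}\alpha|\le C\la k\le C .
\]
So $\alpha\ge c_0/2$ up to the time $t_1=c_0\la/(2C_1)$, and
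$\beta(t_1)\ge c_0^2/(4C_1)-C\la$. On the other hand,
\[
|\beta|\le\la^{-1}\|E\|_{s+1}\|\psi\|_{s-1}\le C(\la k)^{-1}\|E\|_{s+1}.
\]
Hence $\|E(t_1)\|_{s+1}\ge c\la k\ge c\la^{1/2}$ for small $\la$. Since
$\nabla\phi_\osc=0$, this proves (ii).
\end{proof}

\end{document}
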